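\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\bH}{\bar H}
\newcommand{\bI}{\bar I}
\newcommand{\cone}{\overline{\Gamma^*_m}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sC}{\mathsf C}
\newcommand{\ra}{\mathrm a}
\newcommand{\rb}{\mathrm b}
\newcommand{\re}{\mathrm e}
\newcommand{\rp}{\mathrm p}
\newcommand{\rz}{\mathrm z}

\begin{document}

\title{Multiple Descriptions Under Hamming Distortion:\\ Forced Linearity, and Undecidability for Every Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
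\maketitle

\begin{abstract}
We study multiple descriptions (MD) source coding with Hamming distortion at every decoder. Shirani and Pradhan showed that coset codes enlarge the known inner bounds. This raises two questions: whether algebraic structure is necessary, and whether further coding layers can lead to a complete solution. In the first part of the paper we give a symmetric four-descriptions problem for the binary symmetric source in which \emph{every} optimal code is essentially linear. Each side codebook is covered, up to vanishing probability, by subexponentially many coset codes of its own rate. In the second part we show that, for \emph{every} nonconstant finite source, a neighborhood of the origin in the closed cone of entropy vectors of any number of random variables is an exact affine section of an MD rate-distortion region. Consequently, achievability is undecidable for each fixed source. For the binary symmetric source this holds with rational rates and with distortions $0$ and $1/4$ only.
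\end{abstract}

\section{Introduction}

In multiple descriptions (MD) source coding, one encoder compresses a memoryless source into $l$ descriptions, and each subset of the descriptions must yield a reconstruction of prescribed quality. The model describes the transmission of media over networks that lose packets. Its classical discrete instance is the binary symmetric source (BSS) with Hamming distortion \cite{Wit,WWZ}. For two descriptions, the rate-distortion (RD) region is known for the Gaussian source \cite{Oz} and in the absence of excess rate \cite{Ahl}. The standard inner bounds are those of El Gamal and Cover \cite{EGC} and of Zhang and Berger \cite{ZB}. For more descriptions, the inner bounds have grown by adding refinement layers \cite{VKG}, binning \cite{PPR}, and common codebooks for subsets of the descriptions \cite{CMS}. Shirani and Pradhan \cite{SP} added Sperner set coding and layers of coset codes. Their examples show that the coset layers reach points which their unstructured scheme misses.

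Two questions remain. First, those examples compare two particular schemes, so they do not exclude a better unstructured code. Is linear structure really necessary? Second, can the process of adding layers end in an effective description of the region, at least for the simplest sources? We answer the first question affirmatively and the second negatively.

In the first part of the paper we consider four descriptions of the BSS, each of rate $1/3$. Each one must give distortion $1/4$, and any three must give the source. We show that coset codes achieve this point, and that every code achieving it has side codebooks made of few coset codes (Theorem \ref{thm:lin}). The converse uses the recent proof of Marton's conjecture \cite{GGMT}.

In the second part we fix an arbitrary nonconstant source. We show that its RD regions contain the closed entropic cones as affine sections (Theorem \ref{thm:main}). Determining these regions is therefore at least as hard as finding all linear information inequalities, and membership in them is undecidable (Corollary \ref{cor:und}). Neither the source nor the distortion measure is tailored to the reduction.

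The hardness of network problems usually comes from encoders that see only part of the data and from receivers that demand specific messages. The MD problem has neither. Lossless decoders impose lower bounds on joint entropies, but they cannot impose functional dependence. Our main tool, which we call a \emph{lock}, is an extremal configuration of distortion constraints. It forces a decoder to learn one specified description, even when that decoder has rate to spare.

Section \ref{sec:not} fixes notation. Section \ref{sec:pre} states the problem, the earlier results that we use, and two coding lemmas. Section \ref{sec:lin} treats the four-descriptions example. Section \ref{sec:cone} proves the embedding in three stages. Section \ref{sec:con} concludes, and the longer proofs are in the appendices.

\section{Definitions and Notation}\label{sec:not}

All random variables have finite alphabets, and logarithms are binary. Sets are written in sans-serif type, $[1,m]=\{1,\dots,m\}$, and $M_\sN=(M_i)_{i\in\sN}$. For random sequences of length $n$, $d(X,Y)$ is their expected Hamming distance divided by $n$.

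The entropy vector of $(V_1,\dots,V_m)$ is $(H(V_\sI))_{\emptyset\ne\sI\subset[1,m]}$. The closure $\cone$ of the set of these vectors is a convex cone \cite{ZY}. In particular, it contains every vector of conditional entropies $(H(V_\sI|W))_\sI$.

\begin{Definition}
A \emph{system} is a sequence of finite families of jointly distributed random variables, indexed by blocklengths $n\to\infty$. Each family contains the source block $X^n$. For every tuple $\Xi$ of variables, $H(\Xi)/n$ must converge to a finite limit $\bH(\Xi)$. Conditional entropies and mutual informations $\bI$ are formed from these limits. We say that $\Xi$ \emph{determines} $\Xi'$ if $\bH(\Xi'|\Xi)=0$.
\end{Definition}

Inside a system we write $X$ for $X^n$, so $\bH(X)=H(X)$. Any sequence of families with entropies $O(n)$ becomes a system along a subsequence, and we pass to subsequences freely. By Fano's inequality, two sequences with $d(Y,Y')\to0$ determine each other.

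\section{Preliminaries}\label{sec:pre}

\subsection{Problem Statement}

The source is i.i.d.\ with law $P_X$ on $\mathsf X=\mathbb Z_q$, where $q\ge2$ and every letter has positive probability. A code of length $n$ has descriptions $M_i=f_i(X^n)\in[1,\Theta_i]$ for $i\in[1,l]$. For each nonempty $\sN\subset[1,l]$ it has a reconstruction $Y_\sN=g_\sN(M_\sN)\in\mathsf X^n$.

\begin{Definition}
The vector $(R_i,D_\sN)_{i,\sN}$ is \emph{achievable} if, for every $\epsilon>0$ and all large $n$, some code has $\log\Theta_i\le n(R_i+\epsilon)$ and $d(X,Y_\sN)\le D_\sN+\epsilon$ for all $i$ and $\sN$. The set of achievable vectors is $\mathcal{RD}_l(P_X)$.
\end{Definition}

A decoder that we do not mention has the void constraint $D_\sN=1$. We write $R(\sN)=\sum_{i\in\sN}R_i$.

\subsection{Prior Works}

Brolin, Chen and Liu \cite{BCL} recently showed that the Zhang--Berger region is not tight for a ternary source with specially chosen distortion matrices. Undecidability is known for network coding and for conditional independence implication \cite{Li,KY}. We know of no earlier undecidability result for the MD problem in the literature.

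Chan and Grant \cite{CG} first encoded the entropic cone in a communication problem, namely a network with many encoders. Masking auxiliary variables by messages, as we do in Stage 1, also underlies the reduction from network coding to index coding \cite{EEL}. Extremal distortions of independent descriptions were studied in \cite{Wit,BZ,Ahl}. We use the following two results.

\begin{Theorem}[Yashfe \cite{Ya}]\label{thm:ya}
No algorithm decides, given $m$ and an integer vector $h$, whether $h\in\cone$.
\end{Theorem}

For $\F^n$-valued $Y$ and $Y'$, the Ruzsa distance is $\Delta[Y;Y']=H(\tilde Y+\tilde Y')-\frac12H(Y)-\frac12H(Y')\ge0$, where $\tilde Y$ and $\tilde Y'$ are independent copies of $Y$ and $Y'$. Let $U_C$ be uniform on a subspace $C$.

\begin{Theorem}[Gowers, Green, Manners and Tao {\cite[Theorem 1.8 and Lemma A.2]{GGMT}}]\label{thm:pfr}
\leavevmode
\begin{enumerate}
\item[(a)] There is a subspace $C$ with $\Delta[Y;U_C]+\Delta[Y';U_C]\le11\,\Delta[Y;Y']$.
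\item[(b)] If $Y$ and $Y'$ are jointly distributed and $Z=Y+Y'$, then
\[
\sum_zP(Z=z)\,\Delta[(Y|Z=z);(Y'|Z=z)]\le3I(Y;Y')+2H(Z)-H(Y)-H(Y').
\]
\end{enumerate}
\end{Theorem}

\subsection{Binning and Information Constraints}

The lemmas of this subsection are standard in substance. Turning a joint distribution into a code by making bin indices public follows \cite{YAG}.

\begin{Lemma}[Binning]\label{lem:bin}
Let $V$ be a tuple of variables in a system, and let $\rho\ge0$. Without changing the limiting entropies or distortions of the existing variables, one can adjoin a function $F$ of $V$ such that
\[
\bH(F|\Xi)=\min\{\rho,\bH(V|\Xi)\}
\]
for every tuple $\Xi$ of existing variables.
\end{Lemma}
\begin{proof}
See Appendix \ref{ap:pre}.
\end{proof}

We call $F$ a \emph{bin index of $V$ at rate $\rho$}. If $\bH(V|\Xi)\le\rho$, then $(F,\Xi)$ determines $V$.

\begin{Definition}
An \emph{instance} consists of descriptions with rates $R_i$, distortion constraints $(\sN,D_\sN)$, and \emph{information constraints} $(\sN,c)$ with $0\le c\le H(X)$. A \emph{solution} is a system with variables $Q$ and $M_i$ such that:
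\begin{enumerate}
\item $\bI(X;Q)=0$, and $\bH(M_i|Q)\le R_i$ for all $i$;
\item for each distortion constraint, $(Q,M_\sN)$ determines some $Y$ with $\limsup d(X,Y)\le D_\sN$;
\item for each information constraint, $\bI(X;M_\sN|Q)\ge c$.
\end{enumerate}
A solution is \emph{plain} if $Q$ is constant, each $M_i$ is a function of $X^n$, and each $Y$ is a function of $M_\sN$.

The \emph{RD vector} of the instance is obtained as follows. For each information constraint $(\sN,c)$, add a new description of rate $H(X)-c$. Require distortion $0$ from $\sN$ together with this new description.
\end{Definition}

We call $\sN$ \emph{tight} if $\bI(X;M_\sN|Q)\ge R(\sN)$. Given $Q$, the descriptions of a tight set are then independent in the limit, have entropies equal to their rates, and are determined by $X$.

\begin{Lemma}\label{lem:sol}
If an instance has a solution, then its RD vector is achievable. If its RD vector is achievable, then it has a plain solution.
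\end{Lemma}
\begin{proof}
See Appendix \ref{ap:pre}.
\end{proof}

\section{Necessity of Linear Codes}\label{sec:lin}

\subsection{Main Result}

\begin{Example}\label{ex:four}
The source is the BSS, and there are four descriptions of rate $1/3$. Each single description must give distortion $1/4$. Any three descriptions must give distortion $0$.
\end{Example}

\begin{Theorem}\label{thm:lin}
\leavevmode
\begin{enumerate}
\item[(a)] The RD vector of Example \ref{ex:four} is achievable.
\item[(b)] Take any sequence of codes achieving it, and let $Y_j\in\F^n$ be the reconstruction from description $j$. Then $H(Y_j)=n/3+o(n)$. Moreover, there are $2^{o(n)}$ affine subspaces of $\F^n$, each of dimension at most $n/3+o(n)$, whose union contains $Y_j$ with probability $1-o(1)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
See Appendix \ref{ap:lin}. The converse rests on Lemma \ref{lem:rig} below.
\end{proof}

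\begin{Remark}
Part (b) assumes nothing about how the code was built. For comparison, take a codebook of $2^{n/3+o(n)}$ independent uniform words. A union bound over the at most $2^{n^2+n}$ affine subspaces shows that, with high probability, each subspace of dimension $n/3+o(n)$ contains at most $4n$ of its words.
\end{Remark}

\subsection{Rigidity of Pairwise Independent Descriptions}

\begin{Lemma}\label{lem:rig}
Let $X^n$ be uniform on $\F^n$. Let $W_1,\dots,W_4$ be functions of $X^n$ with $I(W_i;W_j)=o(n)$ for $i\ne j$. Let $Y_j$ be a function of $W_j$ with $d(X,Y_j)\le1/4+o(1)$. Then, outside an expected $o(n)$ coordinates, exactly three of the $Y_j$ agree with $X$.
\end{Lemma}
\begin{proof}
Write bits as $\pm1$, and put $\mu_j=\E[X^n|W_j]\in[-1,1]^n$. Inner products and squared norms below include an expectation.

Fix $i\ne j$. Draw $X'$ from the law of $X^n$ given $W_j$, conditionally independently of everything else. Its coordinates are independent fair signs, so
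\[
\sum_tI(W_i;X'_t)\le I(W_i;X')\le I(W_i;W_j)=o(n).
\]
By Pinsker's inequality,
\[
|\langle\mu_i,\mu_j\rangle|=|\langle\mu_i,X'\rangle|\le\sum_t\E\big|\E[X'_t|W_i]\big|=o(n).
\]
Also $\langle X,\mu_j\rangle=\|\mu_j\|^2$ and $\langle\mu_j,Y_j\rangle=\langle X,Y_j\rangle\ge n/2-o(n)$. Therefore
\[
\Big\|X-\sum_j\mu_j\Big\|^2=n-\sum_j\|\mu_j\|^2+o(n),\qquad
\Big\|\mu_j-\tfrac12Y_j\Big\|^2\le\|\mu_j\|^2-\frac n4+o(n).
\]
These five nonnegative quantities sum to $o(n)$. Hence $\|X-\frac12\sum_jY_j\|^2=o(n)$. This vector has integer entries, and an entry vanishes exactly when three of the $Y_j$ agree with $X$ there.
\end{proof}

At a coordinate where exactly three agree, $X$ is the majority of any three of the $Y_j$, and
\begin{equation}\label{eq:par}
Y_1+Y_2+Y_3+Y_4=1\quad\text{in }\F .
\end{equation}
In Example \ref{ex:four}, any three descriptions are tight, so the lemma applies to them. It follows that any three of the $Y_j$ determine $X$. Since each has entropy at most $n/3+o(n)$, we obtain, for distinct $i,j,k$,
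\begin{equation}\label{eq:ent}
H(Y_j)=n/3+o(n),\qquad H(Y_i,Y_j,Y_k)=n+o(n).
\end{equation}

\section{The Entropic Cone Inside the RD Region}\label{sec:cone}

\subsection{Main Results}

\begin{Theorem}\label{thm:main}
For every source $P_X$ there is $\kappa>0$ with the following property. For every $m$ there are $l=O(m2^m)$ and an explicit injective affine map $\Phi_m$ such that, for all $h\in[0,\kappa]^{2^m-1}$,
\[
\Phi_m(h)\in\mathcal{RD}_l(P_X)\iff h\in\cone .
\]
The distortions in $\Phi_m(h)$ do not depend on $h$. Every coordinate of $\Phi_m(h)$ has the form $c$ or $c\pm h(\sI)$, with $c$ in a finite set $\Sigma$ that depends only on $P_X$. For the BSS one can take $\kappa=1/3$, $\Sigma\subset\mathbb Q$, and all distortions in $\{0,1/4,1\}$.
\end{Theorem}

\begin{Corollary}\label{cor:und}
For each fixed source, no algorithm decides whether a given RD vector with coordinates in $\Sigma+\mathbb Q$ is achievable. For the BSS, achievability of rational RD vectors is undecidable.
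\end{Corollary}
\begin{proof}
Given an integer vector $h$, reject it if it has a negative coordinate. Otherwise scale it by a positive rational into $[0,\kappa]^{2^m-1}$, and test $\Phi_m(h)$. This decides whether $h\in\cone$, contrary to Theorem \ref{thm:ya}.
\end{proof}

The number of descriptions is part of the input in Corollary \ref{cor:und}. Since the embedding is exact, properties of a single cone also transfer to a fixed number of descriptions.

\begin{Corollary}\label{cor:def}
Suppose that, for some $m$, the cone $\cone$ is not definable with parameters in the real exponential field $\mathbb R_{\exp}$. Then there is $l_0$ such that, for every source and all $l\ge l_0$, the region $\mathcal{RD}_l(P_X)$ has no single-letter characterization with bounded auxiliary alphabets.
\end{Corollary}
\begin{proof}
Such a characterization uses finitely many real variables, polynomials and entropies, together with unions, convex hulls and closures. It therefore defines the region in $\mathbb R_{\exp}$. The cone consists of the nonnegative multiples of the section in Theorem \ref{thm:main}, so it would be definable too. The number of descriptions used below does not exceed a bound depending only on $m$, and extra descriptions can be given rate zero.
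\end{proof}

The recent preprint \cite{Univ} reports that one fixed cone $\cone$ defines the positive integers over the real field. Together with Wilkie's theorem that $\mathbb R_{\exp}$ is o-minimal \cite{Wil}, this supplies the hypothesis of Corollary \ref{cor:def}. Nothing else in this paper depends on that preprint.

Theorem \ref{thm:main} follows from Lemmas \ref{lem:emb}, \ref{lem:bss} and \ref{lem:gen}. Stage 1 derives it from the existence of a lock. Stages 2 and 3 construct locks.

\subsection{Stage 1: From a Lock to the Cone}

\begin{Definition}
A \emph{lock} consists of a base instance, a description $\re$ of that instance with $R_\re>0$, sets $\sC,\sK,\sJ_1,\dots,\sJ_k$ of other descriptions, and a number $D_*$. It must have two properties.
\begin{enumerate}
\item[(L1)] Take any plain solution and any function $W$ of $X^n$ with $\bH(W)\le w$. Suppose that a function of $(M_\sC,W)$ has limiting distortion at most $D_*$, and that $\bH(M_{\sJ_j},W)\ge R(\sJ_j)+w$ for all $j$. Then $(M_\sK,W)$ determines $M_\re$.
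\item[(L2)] In some solution, $\sC\cup\{\re\}$ meets distortion $D_*$, and $\sJ\cup\{\re\}$ is tight for every $\sJ\in\{\sK,\sJ_1,\dots,\sJ_k\}$. Moreover, $R(\sJ)+R_\re<H(X)$ for each such $\sJ$.
\end{enumerate}
\end{Definition}

Property (L1) forces a decoder to learn $M_\re$. The strict inequality in (L2) leaves some source entropy unused, and the variables realizing $h$ will be stored there.

Let $\kappa$ be the smallest of $R_\re$ and the numbers $H(X)-R(\sJ)-R_\re$ in (L2). Given $h\in[0,\kappa]^{2^m-1}$, add the following descriptions to the base instance:
\[
T_i\ \text{ of rate }R_\re\quad(i\in[1,m]),\qquad U_\sI\ \text{ of rate }h(\sI)\quad(\emptyset\ne\sI\subset[1,m]).
\]
For every $\sI$, every $i\in\sI$ and every $j\in[1,k]$, impose
\begin{align}
\bI(X;M_\sK,M_\re,T_\sI\,|\,Q)&\ge R(\sK)+R_\re+h(\sI),\label{eq:c1}\\
\bI(X;M_\sK,M_\re,U_\sI\,|\,Q)&\ge R(\sK)+R_\re+h(\sI),\label{eq:c2}\\
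\bI(X;M_{\sJ_j},T_i,U_\sI\,|\,Q)&\ge R(\sJ_j)+R_\re+h(\sI).\label{eq:c3}
\end{align}
Also require distortion $D_*$ from $(M_\sC,T_i,U_\sI)$. Here $T_\sI=(T_i)_{i\in\sI}$, whereas $U_\sI$ is a single description.

Let $\Phi_m(h)$ be the RD vector of this instance. It has $O(m2^m)$ descriptions and the form stated in Theorem \ref{thm:main}. The map is injective because each $h(\sI)$ appears as a rate.

\begin{Lemma}\label{lem:emb}
The vector $\Phi_m(h)$ is achievable if and only if $h\in\cone$.
\end{Lemma}
\begin{proof}
\textbf{Converse.} Take a plain solution, and let $i\in\sI$. By \eqref{eq:c3} and (L1) with $W=(T_i,U_\sI)$, the tuple $(M_\sK,T_i,U_\sI)$ determines $M_\re$. Using the rate bounds and then \eqref{eq:c2},
\[
\bH(M_\sK,M_\re,T_i,U_\sI)=\bH(M_\sK,T_i,U_\sI)\le R(\sK)+R_\re+h(\sI)\le\bH(M_\sK,M_\re,U_\sI).
\]
So $(M_\sK,M_\re,U_\sI)$ determines every $T_i$ with $i\in\sI$. Hence $\bH(T_\sI|M_\sK,M_\re)\le\bH(U_\sI)\le h(\sI)$. Constraint \eqref{eq:c1} gives the reverse inequality. Therefore
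\begin{equation}\label{eq:forced}
h(\sI)=\bH(T_\sI|M_\sK,M_\re)\quad\text{for all }\sI ,
\end{equation}
and $h\in\cone$.

\textbf{Achievability.} Start from the solution in (L2). For each $n$, choose an entropy vector within distance $1$ of $nh$. This adjoins variables $V=(V_1,\dots,V_m)$, independent of the rest, with $\bH(V_\sI)=h(\sI)$.

Put $\rho=h([1,m])$. Let $Q'$ be a bin index of $(X,V)$ at rate $\rho$, and let $Q^+=(Q,Q')$. Since $\bH(Q'|X,Q)=\rho$, we have $\bI(X;Q^+)=0$, and $(X,Q^+)$ determines $V$. The base constraints remain valid with $Q^+$ in place of $Q$.

For each $\sJ$ in (L2), we have $\bH(X|V,M_\sJ,M_\re,Q)\ge\kappa\ge\rho$. So $Q'$ has zero limiting mutual information with $(V,M_\sJ,M_\re,Q)$. It follows that
\begin{equation}\label{eq:free}
\bI(X;M_\sJ,M_\re,V_\sI|Q^+)=\bH(M_\sJ,M_\re,V_\sI|Q^+)=R(\sJ)+R_\re+h(\sI).
\end{equation}

Let $U_\sI=V_\sI$, and let $T_i$ be a bin index of $(M_\re,V_i)$ at rate $R_\re$. Given $Q^+$, Lemma \ref{lem:bin} gives two equivalences.
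\begin{itemize}
\item For $i\in\sI$, the pairs $(T_i,U_\sI)$ and $(M_\re,V_\sI)$ determine each other, because $\bH(M_\re|Q^+)\le R_\re$.
\item The pairs $(M_\re,T_i)$ and $(M_\re,V_i)$ determine each other, because $h(\{i\})\le R_\re$.
\end{itemize}
Thus \eqref{eq:free} yields \eqref{eq:c1}--\eqref{eq:c3}. The new distortion constraints hold because $(T_i,U_\sI,Q^+)$ determines $M_\re$. Lemma \ref{lem:sol} completes the proof.
\end{proof}

\subsection{Stage 2: A Rational Lock for the Binary Symmetric Source}

\begin{Lemma}\label{lem:bss}
Example \ref{ex:four} is a lock with $\re=1$, $\sC=\sK=\emptyset$, the three sets $\{2\},\{3\},\{4\}$ as the $\sJ_j$, and $D_*=1/4$. For this lock, $\kappa=1/3$.
\end{Lemma}
\begin{proof}
A solution exists by Theorem \ref{thm:lin}(a). All triples are tight, so all pairs and singletons are tight. This gives (L2).

For (L1), the hypotheses give $\bI(W;M_j)=0$ for $j=2,3,4$. Apply Lemma \ref{lem:rig} to $(M_1,M_2,M_3,M_4)$ and to $(W,M_2,M_3,M_4)$. By \eqref{eq:par}, both $Y_1$ and the reconstruction from $W$ are at distance $o(1)$ from $1+Y_2+Y_3+Y_4$. So $W$ determines $Y_1$. Finally, $Y_1$ is a function of $M_1$, and $\bH(Y_1)=1/3\ge\bH(M_1)$ by \eqref{eq:ent}. Hence $Y_1$ determines $M_1$.
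\end{proof}

\begin{Remark}
Take $m=4$ and a point $h\in\cone$ that violates Ingleton's inequality \cite{HRSV}. The construction gives an achievable vector for the BSS with $149$ descriptions. By \eqref{eq:forced}, no code achieving it has the limiting entropies of linear functions of a uniform vector. Thus the same source forces linear codebooks at one point and nonlinear dependence among the descriptions at another.
\end{Remark}

\subsection{Stage 3: A Lock for an Arbitrary Source}

A general source lacks the symmetry used in Lemma \ref{lem:rig}. We replace that symmetry with two layers of optimal successive refinement. An estimator that is independent of the second layer then faces a transport problem, and all optimal estimators share a common function.

Let $\nu_t$ be the law on $\mathbb Z_q$ that has mass $t$ on each nonzero letter. Fix $0<\theta\le\frac13\min_xP_X(x)$, and put
\[
\lambda=1-(q-1)\theta,\qquad \eta=2\theta-q\theta^2 .
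\]
Then $\nu_\theta*\nu_\theta=\nu_\eta$. Take independent $Z,B,N$ with $B,N\sim\nu_\theta$ and $P_Z(z)=(P_X(z)-\eta)/(1-q\eta)$. Put $Y=B+N$. Then $X=Z+Y$ has law $P_X$. Define
\[
\sigma(y,b)=\begin{cases}y,&y\ne b,\\0,&y=b,\end{cases}\qquad S=\sigma(Y,B).
\]

We next define two estimates $A,A'$ of $Y$, so that $(B,Y,A,A')$ is independent of $Z$. If $B=0$ or $S\ne0$, set $A=A'=Y$. Otherwise $B=b\ne0$ and $S=0$. In that case $Y\in\{0,b\}$, and $Y=0$ has conditional probability $\pi=\theta/(\lambda+\theta)\le1/4$. On this event, choose $A,A'\in\{0,b\}$ so that:
\begin{itemize}
\item given $(B,S)$, they are independent and each equals $b$ with probability $\pi$;
\item $A=A'=0$ whenever $Y=0$.
\end{itemize}
Both requirements can be met because $(1-\pi)^2\ge\pi$.

Given any value of $B$, each estimate has law $\nu_\theta$. So each is independent of $B$. Also $S=\sigma(A,B)=\sigma(A',B)$, and $A$ and $A'$ are independent given $(B,S)$. Put
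\[
D_*=P(A\ne Y)=P(A'\ne Y),\quad s=H(S|B),\quad \alpha=I(A;Y|B),\quad\alpha'=I(A';A,Y|B).
\]
We have $0<s\le\alpha$ and $I(A;A'|B)=s$. Consequently,
\begin{equation}\label{eq:joint}
I(A,A';Y|B)=\alpha+\alpha'-s .
\end{equation}

\begin{Example}\label{ex:gen}
The base instance has five descriptions $\rz,\rb,\rp,\re,\ra$, with rates
\[
R_\rz=H(X)-H(\nu_\eta),\quad R_\rb=H(\nu_\eta)-H(\nu_\theta),\quad R_\rp=\alpha-s,\quad R_\re=s,\quad R_\ra=\alpha'.
\]
Its distortion constraints are
\[
D_{\{\rz\}}=(q-1)\eta,\qquad D_{\{\rz,\rb\}}=(q-1)\theta,\qquad D_{\{\rz,\rp,\re\}}=D_{\{\rz,\ra\}}=D_* .
\]
Its information constraints require $\{\rz,\rb,\rp,\re\}$ and $\{\rz,\rb,\rp,\ra\}$ to be tight.
\end{Example}

\begin{Lemma}\label{lem:sec}
In any plain solution of Example \ref{ex:gen} there is a sequence $\hat S$ with $\bH(\hat S|M_\rz,M_\rb)\ge s$ and the following property. Let $W$ be a function of $X^n$ with $\bI(W;M_\rb|M_\rz)=0$. If a function of $(M_\rz,W)$ has limiting distortion at most $D_*$, then $(M_\rz,M_\rb,W)$ determines $\hat S$.
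\end{Lemma}
\begin{proof}
See Appendix \ref{ap:sec}.
\end{proof}

\begin{Lemma}\label{lem:gen}
Example \ref{ex:gen} is a lock with $\sC=\{\rz,\rp\}$, $k=1$ and $\sK=\sJ_1=\{\rz,\rb,\rp\}$.
\end{Lemma}
\begin{proof}
Property (L2) is proved in Appendix \ref{ap:ach}. For (L1), we apply Lemma \ref{lem:sec} three times.

First apply it to $M_\ra$. Then $(M_\rz,M_\rb,M_\ra)$ determines $\hat S$. By tightness,
\[
\bI(M_\rp;\hat S|M_\rz,M_\rb)\le\bI(M_\rp;M_\ra|M_\rz,M_\rb)=0 .
\]
Hence $\bH(\hat S|M_\sK)\ge s$.

Next apply it to $(M_\rp,M_\re)$. Then $(M_\sK,M_\re)$ determines $\hat S$, while $\bH(M_\re)\le s$. Therefore $(M_\sK,\hat S)$ determines $M_\re$.

Finally let $W$ be as in (L1). Its hypotheses give $\bI(M_\rp,W;M_\rb|M_\rz)=0$. Applying the lemma to $(M_\rp,W)$ shows that $(M_\sK,W)$ determines $\hat S$, and hence $M_\re$.
\end{proof}

\section{Conclusion}\label{sec:con}

We gave a symmetric MD problem for the BSS in which every optimal code has essentially linear side codebooks. This confirms, for all codes, the suggestion in \cite{SP} that structure is essential. We then showed that, for every nonconstant source under Hamming distortion, the RD regions contain the closed entropic cones as sections. Achievability is therefore undecidable, whatever coding layers are used to describe it.

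The reduction needs many descriptions and concerns exact achievability. It does not settle the two-descriptions problem for the BSS, nor whether the regions can be approximated by an algorithm. It is also open which other distortion measures admit a lock.

\appendix

\section{Proofs for Section \ref{sec:pre}}\label{ap:pre}

\subsection{Proof of Lemma \ref{lem:bin}}

Replace the $n$th family by $r$ independent copies, so that the blocklength becomes $nr$. Let $F$ be a uniformly random binning of $V^r$ into $\lceil2^{rn\rho}\rceil$ bins. Clearly
\[
H(F|\Xi^r)\le r\min\{n\rho,H(V|\Xi)\}+1 .
\]
Let $F'$ be an independent random binning with $(H(V|\Xi)-n\rho)^++1$ bits per copy. By the Slepian--Wolf theorem, $(F,F',\Xi^r)$ recovers $V^r$ with error probability tending to zero as $r\to\infty$. Fano's inequality gives
\[
H(F|\Xi^r)\ge r\big(\min\{n\rho,H(V|\Xi)\}-1\big)-o(r).
\]
There are finitely many tuples $\Xi$, so one realization of $F$ works for all of them. Choose $r$ large for each $n$, and divide by $nr$. \qed

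\subsection{Proof of Lemma \ref{lem:sol}}

Suppose that the RD vector is achievable. For an information constraint $(\sN,c)$, Fano's inequality at the added lossless decoder gives $H(X)\le\bI(X;M_\sN)+H(X)-c$. So the codes form a plain solution along a subsequence.

Conversely, take a solution. For each information constraint we have $\bH(X|M_\sN,Q)\le H(X)-c$. Let the added description be a bin index of $X$ at that rate. The added decoder then determines $X$. Only distortion constraints remain, each with its own sequence $Y_\sN$. Fix $n$, treat the $n$th family as one letter, and code over $r$ copies.

\textbf{Codebook generation.} Draw a codebook for $Q^r$ with slightly more than $I(X^n;Q)$ bits per copy.

\textbf{Encoding.} By the covering lemma \cite{EGK}, with high probability some codeword is jointly typical with the source. The encoder completes this pair to a jointly typical tuple of all the variables. Description $i$ carries:
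\begin{itemize}
\item the index of $Q^r$;
\item the index of $M_i^r$ among the sequences typical with $Q^r$;
\item for each constrained $\sN\ni i$, the index of $Y_\sN^r$ among the sequences typical with $(Q^r,M_\sN^r)$.
\end{itemize}

\textbf{Decoding.} Decoder $\sN$ reads off $Y_\sN^r$. By typicality, its distortion approaches $d(X,Y_\sN)$. The rate of description $i$ can be made arbitrarily close to
\[
\frac1n\Big(I(X^n;Q)+H(M_i|Q)+\sum_{\sN\ni i}H(Y_\sN|Q,M_\sN)\Big),
\]
whose limit in $n$ is at most $R_i$. \qed

\section{Proofs for Section \ref{sec:lin}}\label{ap:lin}

\subsection{Proof of Theorem \ref{thm:lin}(a)}

At each coordinate, pick one of the four indices uniformly and independently of $X$. Let that $Y_j$ differ from $X$, and let the other three equal $X$. Then each $Y_j$ is uniform and has distortion $1/4$. Equation \eqref{eq:par} holds, and any three of the $Y_j$ determine $X$. Moreover,
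\[
(Y_1,Y_2,Y_3)=(X,X,X)+E,
\]
where $E$ is independent of $X$ and uniform on $\{000,100,010,001\}$.

As in \cite{KM,KP}, we bin all three sequences with one matrix. Fix $\delta>0$, and let $G$ be a uniformly random binary matrix with $n$ columns and $k=\lceil n(2/3+\delta)\rceil$ rows. View $E^n$ as an $n\times3$ matrix.

\textbf{Step 1.} For every subspace $\mathsf V\subset\F^3$ of dimension $r\ge1$,
\[
H(E\,|\,E\bmod\mathsf V)\le2r/3 .
\]
For $r=3$, both sides equal $2$. For $r=2$, the four values of $E$ are affinely independent, so $E\bmod\mathsf V$ is not constant. Its entropy is then at least that of a Bernoulli$(1/4)$ variable, which exceeds $2/3$. For $r=1$, the six differences of the four values are distinct. At most one pair of values is merged, so the left side is at most $1/2$.

\textbf{Step 2.} Fix a typical matrix $e$. With a small enough typicality parameter, Step 1 shows that at most $2^{n(2r/3+\delta/2)}$ typical matrices $e'$ have row space $\mathsf V$ for $e-e'$. Each of them satisfies $Ge'=Ge$ with probability $2^{-kr}$. A union bound over the subspaces and Fano's inequality give a matrix $G$ with $H(E^n|GE^n)=o(n)$.

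\textbf{Step 3.} Put $Q=(GY_1^n,GY_2^n,GY_3^n)$ and $M_j=Y_j^n$. Then $H(Q|X^n)=H(GE^n)=2n-o(n)$. Hence
\[
I(X^n;Q)\le3k-2n+o(n)=3\delta n+o(n),\qquad\operatorname{rank}G\ge2n/3-o(n).
\]
By \eqref{eq:par}, $Q$ also determines $GY_4^n$. So $H(M_j|Q)\le n-\operatorname{rank}G\le n/3+o(n)$ for all four $j$. Letting $\delta\to0$ slowly gives a solution, and Lemma \ref{lem:sol} applies. \qed

\subsection{Proof of Theorem \ref{thm:lin}(b)}

The entropy of $Y_j$ was found in \eqref{eq:ent}. By symmetry, take $j=1$, and put $Z=Y_1+Y_2$.

\textbf{Step 1: The sum has small entropy.} By \eqref{eq:ent}, $I(Y_1;Y_2)$ and $I(Y_1,Y_2;Y_3)$ are $o(n)$. Using \eqref{eq:par} and Fano's inequality,
\[
H(Z)\le H(Z|Y_3)+o(n)\le H(Z+Y_3)+o(n)\le H(Y_4)+o(n)=n/3+o(n).
\]
It follows that $I(Y_1;Z)=H(Z)-H(Y_2|Y_1)=o(n)$. Put $\Delta_z=\Delta[(Y_1|Z=z);(Y_2|Z=z)]$. Theorem \ref{thm:pfr}(b) gives $\E\Delta_Z=o(n)$.

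\textbf{Step 2: A random affine subspace through $Y_1$.} Write $Y+C$ for the coset of $C$ containing $Y$. Then
\[
\Delta[Y;U_C]=H(Y+C)+\tfrac12\big(\dim C-H(Y)\big),\qquad H(Y)\le H(Y+C)+\dim C .
\]
So $\Delta[Y;U_C]\le t$ implies $H(Y+C)\le2t$ and $\dim C\le H(Y)+2t$. Recall that $Y_1$ takes at most $2^{n/3+o(n)}$ values. Theorem \ref{thm:pfr}(a) therefore provides subspaces $C_z$ with
\[
H(Y_1+C_z|Z=z)\le22\Delta_z,\qquad\dim C_z\le n/3+o(n)+22\Delta_z ,
\]
where the $o(n)$ term does not depend on $z$. The affine subspace $\mathcal A=Y_1+C_Z$ contains $Y_1$, and
\[
I(Y_1;\mathcal A)\le I(Y_1;Z)+H(\mathcal A|Z)=o(n).
\]

\textbf{Step 3: Covering.} By Markov's inequality, there is $\delta=\delta_n\to0$ such that $I(Y_1;\mathcal A)\le n\delta^2$ and
\[
P\big(\dim\mathcal A>n(1/3+\delta)\big)\le\delta .
\]
Call a subspace \emph{small} if its dimension is at most $n(1/3+\delta)$. Call $y$ \emph{good} if
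\[
P(\mathcal A\text{ is small}\,|\,Y_1=y)\ge\tfrac12\quad\text{and}\quad D(P_{\mathcal A|Y_1=y}\|P_{\mathcal A})\le n\delta .
\]
Then $Y_1$ is good with probability at least $1-3\delta$.

For good $y$, let $g$ be the unconditional probability that $\mathcal A$ is small and contains $y$. Data processing gives $\frac12\log(1/g)-1\le n\delta$, so $g\ge2^{-2n\delta-2}$. Draw $\lceil n2^{2n\delta+2}\rceil$ independent copies of $\mathcal A$, and keep the small ones. Each good $y$ is missed with probability at most $e^{-n}$. Some realization therefore covers $Y_1$ with probability at least $1-3\delta-e^{-n}$. \qed

\section{Proofs for Section \ref{sec:cone}}

\subsection{Proof of Lemma \ref{lem:sec}}\label{ap:sec}

Write the reconstructions from $\{\rz\}$, from $\{\rz,\rb\}$ and from $(M_\rz,W)$ as $\hat Z$, $\hat Z+\hat B$ and $\hat Z+\hat A$, respectively. Put $\hat Y=X^n-\hat Z$ and $\hat N=\hat Y-\hat B$. Define $\hat S=\sigma(\hat Y,\hat B)$ coordinatewise. This sequence does not depend on $W$.

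\textbf{Step 1: The quantization errors are nearly i.i.d.} The rate bound gives $H(\hat Y|M_\rz)\ge nH(\nu_\eta)-o(n)$. Since $\eta<1/q$, the distortion bound gives $-\E\log\nu_\eta^n(\hat Y)\le nH(\nu_\eta)+o(n)$. The same argument applies to $\hat N$ with $\nu_\theta$. Thus the averaged conditional divergences satisfy
\begin{equation}\label{eq:iid}
D(P_{\hat Y|M_\rz}\|\nu_\eta^n)=o(n),\qquad D(P_{\hat N|M_\rz,M_\rb}\|\nu_\theta^n)=o(n).
\end{equation}

\textbf{Step 2: A single-letter limit.} Draw $N'$ from the law of $\hat N$ given $(M_\rz,M_\rb)$, conditionally independently of everything else. Put $Y'=\hat B+N'$. The pair $(Y',M_\rz)$ has the same law as $(\hat Y,M_\rz)$. Also
\[
I(Y';W|M_\rz)\le I(M_\rb;W|M_\rz)=o(n).
\]
Hence
\begin{equation}\label{eq:iid2}
D(P_{Y'|M_\rz,W}\|\nu_\eta^n)=o(n),\qquad D(P_{N'|M_\rz,M_\rb,W}\|\nu_\theta^n)=o(n).
\end{equation}

Let $\tau$ be a uniformly random coordinate. Pass to a subsequence along which $(\hat A_\tau,\hat B_\tau,\hat Y_\tau,N'_\tau)$ converges in law to some $(A_0,B_0,Y_0,N_0)$. Divergence from a product measure is at least the sum of the marginal divergences. So \eqref{eq:iid} and \eqref{eq:iid2} imply:
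\begin{itemize}
\item $Y_0-B_0\sim\nu_\theta$ is independent of $B_0$;
\item $N_0\sim\nu_\theta$ is independent of $(A_0,B_0)$;
\item $B_0+N_0\sim\nu_\eta$ is independent of $A_0$.
\end{itemize}
Convolution with $\nu_\theta$ is injective, because $q\theta\ne1$. The last two statements therefore show that $B_0\sim\nu_\theta$ is independent of $A_0$. By the first statement, $(Y_0,B_0)$ has the law of $(Y,B)$. Finally, $P(A_0\ne Y_0)\le D_*$.

\textbf{Step 3: Every optimal estimator reveals $S$.} For $b\ne0$, put $\phi(0,b)=0$, $\phi(b,b)=1$, and $\phi(a,b)=1/2$ for the remaining letters $a$. Put $\phi(a,0)=0$ for $a\ne0$, and $\phi(0,0)=q\theta/(2\lambda)\le1/4$. Then
\[
\E\phi(a,B)=q\theta/2\quad\text{for every }a .
\]
Define
\[
\psi(a,y,b)=\mathbf 1\{a\ne y\}+\phi(a,b)-\phi(y,b).
\]
This function vanishes when $a=y$, and when $(a,y)=(0,b)$ with $b\ne0$. In both cases $\sigma(a,b)=\sigma(y,b)$. In every other case $\psi\ge1/2$.

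The estimate $A$ of Stage 3 is independent of $B$ and satisfies $\psi(A,Y,B)=0$. Thus $D_*=\E\phi(Y,B)-q\theta/2$. By Step 2,
\[
\E\psi(A_0,Y_0,B_0)=P(A_0\ne Y_0)+q\theta/2-\E\phi(Y,B)\le0 .
\]
So $\sigma(A_0,B_0)=\sigma(Y_0,B_0)$ almost surely. This means that $d(\hat S,\sigma(\hat A,\hat B))\to0$. Hence $(M_\rz,M_\rb,W)$ determines $\hat S$.

\textbf{Step 4: The entropy of $\hat S$.} Step 2, applied with $W=M_\ra$, identifies the limiting law of $(\hat Y_\tau,\hat B_\tau)$. Therefore
\begin{align*}
\bH(\hat S|M_\rz,M_\rb)&=\bH(\hat Y|M_\rz,M_\rb)-\bH(\hat Y|\hat S,M_\rz,M_\rb)\\
&\ge H(\nu_\theta)-\lim H(\hat Y_\tau|\hat S_\tau,\hat B_\tau)\\
&=H(Y|B)-H(Y|S,B)=s. \tag*{\qed}
\end{align*}

\subsection{Proof of Property (L2) in Lemma \ref{lem:gen}}\label{ap:ach}

Start with i.i.d.\ copies of $(X,Z,B,A,A')$.

\textbf{Step 1: Public bin indices.} Let $Q=(F_Z,F_B,F_A,F_{A'})$ consist of bin indices of $Z$, $B$, $A$ and $A'$, at the respective rates
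\[
H(Z|X),\qquad H(B|X,Z),\qquad H(A|X,Z,B),\qquad H(A'|X,Z,B,A).
\]
By the chain rule and Lemma \ref{lem:bin}, $\bH(Q|X)$ equals the sum of these rates. Hence $\bI(X;Q)=0$. For every tuple $\Xi$ taken from $(Z,B,A,A')$, it follows that
\begin{equation}\label{eq:low}
\bI(X;\Xi|Q)=H(X)-\bH(X|\Xi,Q)\ge I(X;\Xi).
\end{equation}
Subtracting the rate of each bin index from the entropy of its variable gives
\[
\bH(Z|Q)\le R_\rz,\qquad\bH(B|Q)\le R_\rb,\qquad\bH(A|Q)\le\alpha,\qquad\bH(A'|Q)\le\alpha' .
\]
Here we used that $B$ is independent of $Z$, and that each of $A$ and $A'$ is independent of $(Z,B)$.

The rate of $F_A$ is $H(A|Y,B)$, which is at most $H(A|S,B)=H(A|A',B)$. Therefore
\begin{equation}\label{eq:res}
\bH(A|A',B,Q)\le H(A|S,B)-H(A|Y,B)=\alpha-s .
\end{equation}

\textbf{Step 2: Descriptions.} Let $M_\rz=Z$, $M_\rb=B$ and $M_\ra=A'$. Let $M_\rp$ be a bin index of $A$ at rate $\alpha-s$. Then let $M_\re$ be a further bin index of $A$ at rate $s$. Since $\bH(A|Q)\le\alpha$, the tuple $(M_\rp,M_\re,Q)$ determines $A$. The reconstructions $Z$, $Z+B$, $Z+A$ and $Z+A'$ meet the four distortion constraints.

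\textbf{Step 3: Tightness.} By \eqref{eq:low},
\[
\bI(X;M_\rz,M_\rb,M_\rp,M_\re|Q)\ge I(X;Z,B,A)=R_\rz+R_\rb+\alpha .
\]
So $\{\rz,\rb,\rp,\re\}$ is tight. By \eqref{eq:res}, the tuple $(M_\rp,M_\ra,M_\rb,Q)$ determines $A$. Using \eqref{eq:low} and \eqref{eq:joint},
\[
\bI(X;M_\rz,M_\rb,M_\rp,M_\ra|Q)\ge I(X;Z,B,A,A')=R_\rz+R_\rb+\alpha+\alpha'-s .
\]
So $\{\rz,\rb,\rp,\ra\}$ is tight. Finally,
\[
H(X)-R(\sK)-R_\re=H(Y|A,B)>0,
\]
because both $Y=0$ and $Y=b$ have positive probability given $A=0$ and $B=b\ne0$. \qed

\end{document}
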